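\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\um}{\underline{m}}
\newcommand{\area}{\mathsf{a}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Bcal}{\mathcal{B}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\cof}{cof}

\title{Convexity of the optimal favorable region in planar habitats\\ with neutral or nearly neutral surroundings}
\author{Claude}
\date{Autonomous unpublished manuscript}

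\begin{document}
\maketitle

\begin{abstract}
We minimize the principal Dirichlet eigenvalue of the weighted Laplacian with respect to a bang-bang weight, in a bounded convex planar domain, with no restriction on the area of the favorable zone. When the rest of the habitat is neutral, we prove that the optimal favorable zone is convex, with analytic boundary of positive curvature. It is also unique, and the eigenfunction is strictly log-concave on it. In terms of composite membranes, this answers the convexity question of Chanillo, Grieser, Imai, Kurata and Ohnishi in the plane, when the lighter material has zero density. Convexity persists if the weight outside the favorable zone is small, of either sign. This covers weakly hostile surroundings and membranes of high contrast. The proof compares the eigenfunction, in a hodograph plane, with an explicit family of solutions of the free boundary problem.
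\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49Q10, 49R05, 35R35, 35P15, 92D25, 52A10}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain and let $m\in L^\infty(\Omega)$ be positive on a set of positive measure. The positive principal eigenvalue of $-\Delta u=\lambda mu$, with Dirichlet conditions, is
\[
\lambda^1(m,\Omega)=\inf\left\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega mu^2}:\ u\in H^1_0(\Omega),\ \int_\Omega mu^2>0\right\}.
\]
A population governed by $u_t-d\Delta u=mu-u^2$, in a habitat $\Omega$ with lethal boundary, persists exactly when $d\lambda^1(m,\Omega)<1$. Cantrell and Cosner \cite{CC} showed that, under pointwise bounds and a constraint on the total resources, the best weight takes only two values. Normalizing the larger one to $1$, we are led to the shape optimization problem
\begin{equation}\label{eq:od}
\lambda_\eps(\Omega)=\min\left\{\lambda^1(\chi_E-\um\chi_{\Omega\setminus E},\Omega):\ E\subset\Omega,\ |E|=\eps\right\},
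\end{equation}
where $0<\eps<|\Omega|$ and $\um>-1$. The surroundings of the favorable zone $E$ are hostile if $\um>0$ and neutral if $\um=0$. For $-1<\um\le0$, \eqref{eq:od} is also the \emph{composite membrane problem} \cite{CM,CGIKO}: one builds the membrane of lowest frequency out of two materials, with densities $1$ and $|\um|$. In all cases optimal sets $E_\eps$ exist, and each of them coincides, up to a null set, with a superlevel set $\{u_\eps>t\}$, $t>0$, of its positive eigenfunction; see \cite{CC} and \cite[Theorems 1 and 13]{CGIKO}. We always use this representative.

The basic question on the shape of $E_\eps$ was raised by Chanillo, Grieser, Imai, Kurata and Ohnishi \cite[question (CX)]{CGIKO}: \emph{if $\Omega$ is convex, is $E_\eps$ convex, and is it unique?} They answered it for the ball. They also proved convexity in $C^2$ convex domains when the two materials are almost equal, that is for $\um$ close to $-1$ \cite[Theorem 9]{CGIKO}; there $u_\eps$ is a perturbation of the first eigenfunction of the Laplacian, which is log-concave \cite{BL}. For $\um>0$, Ferreri and Verzini \cite{FV} proved that $E_\eps$ becomes spherical in the $C^{1,1}$ sense as $\eps\to0$, so that it is convex for small $\eps$. Further qualitative properties can be found in \cite{LLNP}, and the regularity of $\partial E_\eps$ is studied in \cite{CGK,CKT,FMP}.

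The convexity results just recalled for general domains rely on a limit in which the optimal shape is known in advance. In this paper we treat neutral surroundings, for every area and every convex planar domain, where no such limit is available.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded convex domain, $0<\eps<|\Omega|$ and $\um=0$. Then \eqref{eq:od} has a unique optimal set $E_\eps$, and:
\begin{enumerate}
\item $E_\eps$ is convex, and $\partial E_\eps$ is a real analytic curve with positive curvature;
\item $D^2\log u_\eps$ is negative definite in $E_\eps$, up to its boundary;
\item all the superlevel sets of $u_\eps$ are convex.
\end{enumerate}
\end{theorem}

No symmetry and no regularity of $\partial\Omega$ are assumed. Since the convexity is strict, it extends to surroundings which are not exactly neutral.

\begin{theorem}\label{thm:near}
For every $\delta>0$ there exists $\eta>0$ with the following property. Let $\Omega\subset\R^2$ be a bounded convex domain whose inradius is at least $\delta$ times its diameter, and let $\delta\le\eps/|\Omega|\le1-\delta$. If $|\um|\le\eta$, then every optimal set for \eqref{eq:od} is convex, and its boundary has positive curvature.
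\end{theorem}

For $\um>0$ this concerns the indefinite weights of \cite{CC,FV}. For $\um<0$ it gives convexity for composite membranes of high contrast, the end of the range opposite to the one treated in \cite{CGIKO}. We stress that $\eta$ is obtained by compactness, and that we do not settle the convexity question for the remaining values of $\um$.

Along the way we obtain an inequality of Brunn--Minkowski type. Write $\lambda^1(E,\Omega)=\lambda^1(\chi_E,\Omega)$, and let
\[
\area(\Omega)=\inf\{|E|:\ E\subset\Omega,\ \lambda^1(E,\Omega)\le1\}\in(0,+\infty]
\]
be the critical favorable area for persistence in neutral surroundings, with $d=1$. Let $\lambda_1(\Omega)=\lambda^1(\Omega,\Omega)$.

\begin{theorem}\label{thm:BM}
Let $\Omega_0,\Omega_1\subset\R^2$ be bounded convex domains with $\lambda_1(\Omega_i)<1$, and let $0<t<1$. Then
\[
\area\big((1-t)\Omega_0+t\Omega_1\big)\le(1-t)\area(\Omega_0)+t\,\area(\Omega_1),
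\]
with equality only if $\Omega_1$ is a translate of $\Omega_0$.
\end{theorem}

After a normalization, the eigenfunction in Theorem \ref{thm:main} solves $-\Delta u=f(u)$ with $f(s)=s\chi_{\{s>1\}}$. Solutions of semilinear equations in convex planar domains need not have convex level sets \cite{HNS,Zhang}, and the usual concavity principles do not apply to this $f$. Indeed $f(s)/s$ jumps upwards. Moreover, if $F$ is the primitive of $f$, then $F/f=(s-1/s)/2$ is concave for $s>1$, whereas \cite{BMS} requires it to be convex.

The core of our proof is in Section \ref{sec:core}. We use as independent variables Payne's function $P=|\nabla u|^2/2+F(u)$ and the direction of $\nabla u$. The functions $e^{-kx_1}\cos(\sqrt{1+k^2}\,x_2)$ solve the equation where they exceed $1$, and their logarithms have degenerate Hessian. In the new variables their free boundary is a straight line, and they can be continued across it in closed form. If $E_\eps$ is convex, a count of sign changes shows that $u$ is never tangent to one of these solutions, and this forces $D^2\log u<0$ in $\overline{E_\eps}$. The count is in the spirit of the Rad\'o--Kneser--Choquet theorem and of the comparison with families of solutions by G\'alvez and Mira \cite{GM,Mira}. The determinant of $D^2\log u$ was used for the classical eigenfunction in \cite{APP}.

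We then deform $\Omega$ into a disc, as Lin did for least energy solutions \cite{Lin}. This requires the optimal set to vary continuously, hence to be unique. We prove uniqueness through a Minkowski problem for the boundary flux, of the type introduced by Jerison \cite{Jer}. The idea of comparing two solutions with the same flux measure appears in the recent proofs of uniqueness for the planar Lane--Emden equation \cite{BCDT,CLPZZ}. Those proofs use the scale invariance of the equation, which is lost here; we replace it by a sliding argument in the hodograph plane. The paper is organized as follows.

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item A \emph{convex domain} is a nonempty, bounded, open, convex subset $K$ of $\R^2$. Its support function is $h_K$ and its outer normal is $\nu_K$.
\item $\nu=\nu(\theta)=(\cos\theta,\sin\theta)$ and $\nu^\perp=(-\sin\theta,\cos\theta)$. We identify $\theta$ with $\nu(\theta)\in\sphere$.
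\item For a finite measure $\mu$ on $\sphere$ we write $\mu(\varphi)=\int\varphi\,d\mu$. We say that $\mu$ is \emph{centered} if $\mu\ge0$ and $\int\nu\,d\mu=0$.
\item Functions in $H^1_0$ are extended by zero. In Sections \ref{sec:gs}--\ref{sec:dual} we assume $\um=0$.
\end{itemize}

\section{Ground states and their free boundary}\label{sec:gs}

In this section we normalize the problem and show that the free boundary is regular. Dilating the convex domain $\Omega$ and multiplying the eigenfunction by a constant, we may assume $\lambda_\eps=t=1$. Then
\begin{equation}\label{eq:pde}
-\Delta u=f(u):=u\chi_{\{u>1\}},\qquad u>0\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
The number $\lambda^1(E,\Omega)$ depends continuously on $E$, decreases strictly as $E$ grows, and diverges as $|E|\to0$. Hence this normalization can be realized in $\Omega$ if and only if $\lambda_1(\Omega)<1$, and then the optimal sets are exactly those achieving $\area(\Omega)$. We call the corresponding solutions of \eqref{eq:pde} the \emph{ground states} of $\Omega$, and we write
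\[
E=\{u>1\},\qquad\Gamma=\{u=1\},\qquad q=|\nabla u|,\qquad F(s)=\tfrac12(s^2-1)^+.
\]
Since $\Omega$ is convex, $u\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$ \cite{Gri,GT}. Moreover $u$ is superharmonic, and it is harmonic in $\{u<1\}$. This set is connected, because each of its components reaches $\partial\Omega$.

We use two classical facts.
\begin{description}
\item[(M)] \cite[Lemma 5]{Caf} If $y\in\partial\Omega$ and $y+se\in\Omega$ for small $s>0$, then $\partial_eu>0$ in $\Omega$ near $y$. (Near $y$, $u$ is a positive harmonic function vanishing on a Lipschitz graph in the direction $e$.)
\item[(HW)] \cite{HW,Bers} Let $w\in W^{2,\infty}_\loc$ solve a planar linear elliptic equation with Lipschitz principal coefficients and bounded lower order coefficients, and let $w$ and $\nabla w$ vanish at a point. Then either $w\equiv0$ nearby or, after a linear change of variables, $w$ and $\nabla w$ are asymptotic to a nonzero homogeneous harmonic polynomial of degree at least two and to its gradient. In the second case, by the Jordan curve theorem, $\{w>0\}$ and $\{w<0\}$ cannot both be connected, however $w$ is continued away from the point.
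\end{description}

Define
\[
J(w)=\int|\nabla w|^2-\int(w^2-1)^+,\qquad N(w)=\int|\nabla w|^2-\int_{\{w>1\}}w^2 .
\]
A ground state satisfies $N(u)=0$ and $J(u)=|E|=\area(\Omega)$.

\begin{lemma}\label{lem:test}
Let $u$ be a ground state. Let $w_j\ge0$ be uniformly Lipschitz functions, vanishing outside uniformly bounded convex domains $K_j$, with $w_j\to u$ uniformly and $N(w_j)\to0$. Then $\area(K_j)\le J(w_j)+CN(w_j)^2$ for $j$ large.
\end{lemma}
\begin{proof}
Write $w=w_j$. There is a fixed band of parallel segments along which $w$ passes from values above $1+c$ to values below $1-c$. Therefore
\begin{equation}\label{eq:band}
|\{s<w<s'\}|\ge c\,(s'-s)\qquad\text{for $s<s'$ close to }1.
\end{equation}
The function $g(\sigma)=J(\sqrt\sigma\,w)$ is concave, with left derivative $g'(\sigma)=\int|\nabla w|^2-\int_{\{\sigma w^2>1\}}w^2$. We have $g'(1)=N(w)$ and, by \eqref{eq:band}, $|g'(\sigma)-g'(1)|\ge c|\sigma-1|$ near $\sigma=1$. So $g$ has a maximum point $\sigma$, and $g(\sigma)\le J(w)+CN(w)^2$. By maximality there is a set $E'$, between $\{\sigma w^2>1\}$ and $\{\sigma w^2\ge1\}$, with $\int_{E'}w^2=\int|\nabla w|^2$. Then $\lambda^1(E',K_j)\le1$ and $g(\sigma)=|E'|$.
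\end{proof}

The next lemma is known for two materials of positive density \cite{CKT}. We prove it for $\um=0$, using the logarithmic divergence exploited in \cite{MW,CKT}.

\begin{lemma}\label{lem:nondeg}
If $u$ is a ground state, then $\nabla u\ne0$ on $\Gamma$.
\end{lemma}
\begin{proof}
Let $A\subset E$ and $B\subset\Omega\setminus E$ have the same measure, and let $E'=(E\setminus A)\cup B$. Testing $\lambda^1(E',\Omega)\ge1$ with $u+\phi$, where $\phi\in H^1_0(\Omega)$, and dropping $\int_{E'}\phi^2$, we get
\begin{equation}\label{eq:swap}
\int|\nabla\phi|^2+\int_Au^2-\int_Bu^2\ge2\int_Bu\phi-2\int_Au\phi .
\end{equation}
Let $0\in\Gamma$. We claim that there are no $c_0>0$ and sequences $r,\eta\to0$ such that
\begin{equation}\label{eq:dens}
|\{|u-1|\le\eta\}\cap B_r|\ge c_0\eta .
\end{equation}
Indeed, choose the band in \eqref{eq:band}, for $w=u$, outside a small disc $B_\rho\subset\Omega$. If \eqref{eq:dens} holds, we can take $A,B\subset\{|u-1|\le\eta\}$ of measure $c\eta$, one inside $B_r$ and the other outside $B_\rho$. Let $\phi$ be $\pm8\eta$ times the capacitary potential of $B_r$ in $B_\rho$, with the plus sign if $B\subset B_r$. Then \eqref{eq:swap} gives $C/\log(\rho/r)+4c\ge8c$, which is false for small $r$.

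Now suppose $\nabla u(0)=0$. Assume first that arbitrarily small circles $\partial B_r$ do not meet $\Gamma$. By superharmonicity $u<1$ on them. In $B_r$ write $u=u_1+u_2$, where $u_1<1$ is harmonic and $0\le u_2\le Cr^2$. Since $u(0)=1$, Harnack's inequality for $1-u_1$ gives $|u-1|\le Cr^2$ in $B_{r/2}$, and \eqref{eq:dens} follows.

Otherwise every small circle $\partial B_s$ meets $\Gamma$. As $\Delta u$ is bounded, $q\le Cs\log(1/s)$ on $\partial B_s$. So, for $r'<r$ fixed and $\eta$ small,
\[
|\{|u-1|\le\eta\}\cap B_r|\ge\frac\eta C\int_{r'}^r\frac{ds}{s\log(1/s)} .
\]
The integral diverges as $r'\to0$, and \eqref{eq:dens} follows again.
\end{proof}

By \cite[Theorem 8]{CGIKO}, proved in \cite{CGK}, the free boundary of an optimal pair is real analytic wherever $\nabla u\ne0$. Thus $\Gamma$ is analytic, and $u$ is smooth up to $\Gamma$ from either side. Define $P$, and where $q>0$ the angle $\theta$, by
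\[
P=\tfrac12q^2+F(u),\qquad\nabla u=-q\,\nu(\theta).
\]
Using the equation, and denoting by $\kappa=\nabla\theta\cdot\nu^\perp$ the curvature of the level curves of $u$, one finds
\begin{equation}\label{eq:Ptheta}
\nabla P=-\cof(D^2u)\nabla u,\qquad q^2\nabla\theta=(\partial_2P,-\partial_1P),\qquad\nabla u\cdot\nabla P=\kappa q^3 .
\end{equation}
The jump of $D^2u$ across $\Gamma$ is a multiple of $\nu\otimes\nu$, so $\nabla P$ does not jump. Hence $P$ and $\theta$ are $C^1$ and piecewise smooth, and
\begin{equation}\label{eq:theta}
\diverg(q^2\nabla\theta)=0\qquad\text{where }q>0 .
\end{equation}

Finally, the \emph{flux measure} $\mu_u$ is defined by $\mu_u(\varphi)=\int_{\partial\Omega}\varphi(\nu_\Omega)q^2\,ds$. The tensor $\mathbb T=\nabla u\otimes\nabla u+(F(u)-q^2/2)I$ is divergence free, so that
\begin{equation}\label{eq:rellich}
2\int_\Omega\mathbb T:D\mathbf X=\int_{\partial\Omega}q^2\,\mathbf X\cdot\nu_\Omega\,ds
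\end{equation}
for every smooth vector field $\mathbf X$. In particular $\mu_u$ is centered. It is not supported on two opposite directions: otherwise $q$ would vanish on an open arc of $\partial\Omega$, and the zero extension of $u$ would be harmonic across it.

Since $\diverg\mathbb T=0$, there is a Lipschitz field $\mathbf A$ on $\overline\Omega$ with
\[
D\mathbf A=\cof\mathbb T=PI-\nabla u\otimes\nabla u .
\]
Along $\partial\Omega$ we have $d\mathbf A=\frac12q^2dx$. Therefore $\mathbf A(\partial\Omega)$ bounds a convex domain $\mathcal C$ with surface area measure $\mu_u/2$, and
\begin{equation}\label{eq:C}
\mathbf A(y)\cdot\nu=h_{\mathcal C}(\nu)\qquad\text{whenever $\nu$ is an outer normal to $\Omega$ at }y .
\end{equation}
Up to translations, $\mathcal C$ depends only on $\mu_u$.

\section{The hodograph plane}\label{sec:hodo}

In this section we rewrite the problem with $(P,\theta)$ as independent variables. This requires the following property, which will be proved for all ground states in Section \ref{sec:dual}.

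\begin{definition}
A ground state $u$ is \emph{simple} if $\{\partial_eu>0\}$ is connected for every unit vector $e$.
\end{definition}

\begin{lemma}\label{lem:diffeo}
A simple ground state has exactly one critical point $x_*$, and $D^2u(x_*)<0$. The map $(P,\theta)$ is a $C^1$ diffeomorphism of $\Omega\setminus\{x_*\}$ onto an open set
\[
\Ocal=\{(P,\theta):P_b(\theta)<P<P_*\},\qquad P_*=P(x_*),\quad 0\le P_b(\theta)\le\sup P_b<P_* .
\]
\end{lemma}
\begin{proof}
We study the nodal sets $Z_e=\{\partial_eu=0\}$, as in \cite{CaCh}. Let $x\in Z_e$. If $q(x)=0$, then $x\notin\Gamma$ and (HW) applies to $\partial_eu$. If $q(x)>0$, then near $x$ the sign of $\partial_eu$ is that of $\pm(\theta-\theta(x))$, and (HW) applies to this function by \eqref{eq:theta}. It follows first that $\partial_eu$ does not vanish on any open set, for it would vanish identically. Next, since $\{\pm\partial_eu>0\}$ are connected, $\nabla\partial_eu(x)\ne0$ in the first case and $\nabla\theta(x)\ne0$ in the second.

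Thus all critical points of $u$ are nondegenerate, $\nabla\theta\neq0$ elsewhere, and $Z_e$ is a $C^1$ curve, closed in $\Omega$. Its complement has two components, and both reach $\partial\Omega$ by (M). So $Z_e$ is a single arc, which we orient with $\{\partial_eu>0\}$ on its left.

Suppose there are two critical points. They lie on every $Z_e$. By the implicit function theorem the compact subarc between them persists under small changes of $e$, so their order does not depend on $e$. This is absurd, because $Z_{-e}$ is $Z_e$ with the opposite orientation.

Each level set of $\theta$ is now one of the two halves of some $Z_e\setminus\{x_*\}$. By \eqref{eq:Ptheta}, $P$ is strictly monotone along it. It decreases away from $x_*$, because $D^2P(x_*)=-\det D^2u(x_*)\,I$. The Jacobian of $(P,\theta)$ does not vanish, and the image of a neighborhood of $x_*$ contains $(P_*-\delta,P_*)\times\sphere$ for some $\delta>0$. The lemma follows.
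\end{proof}

Let $x(P,\theta)$ be the inverse map and $\hat u=u\circ x$. It is $C^1$ and piecewise smooth in $\Ocal$. Set $\hat u=0$ for $0\le P\le P_b(\theta)$ and $\hat u=\max u=\sqrt{1+2P_*}$ for $P=P_*$. If $(P,\theta)$ leaves the compact subsets of $\Ocal$, then $x$ tends to $x_*$ or to $\partial\Omega$. Hence $\hat u$ is continuous on $[0,P_*]\times\sphere$. As the coordinates are orthogonal,
\begin{equation}\label{eq:uP}
\hat u_P=\frac{\nabla u\cdot\nabla P}{|\nabla P|^2}=\frac{\kappa q^3}{|\nabla P|^2}\qquad\text{in }\Ocal .
\end{equation}

Write $r=\sqrt{2P}$. For $P>0$ and $0\le s<\sqrt{1+2P}$ let $Q(s,P)=\sqrt{2(P-F(s))}$, so that $q=Q(\hat u,P)$, and define
\[
S(s,P)=\int_0^sQ,\qquad T(s,P)=\int_0^sQ^{-1},\qquad G(s,P)=\int_0^sQ^{-3},\qquad H(s,P)=\int_0^sQ^{-5}.
\]
Then $\partial_PS=T$, $\partial_PT=-G$ and $\partial_PG=-3H$. As $s\to\sqrt{1+2P}$, the functions $S$ and $T$ tend respectively to
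\[
\Sigma(P)=\tfrac12\big(r+(1+r^2)\arctan r\big),\qquad\Sigma'(P)=\frac1r+\arctan r .
\]
We define $\Phi(\cdot,P)$ on $[0,\Sigma(P))$ by $G=\Phi(S,P)$. Then
\begin{equation}\label{eq:Phi}
\Phi_S=Q^{-4},\qquad\Phi_P=-3H-Q^{-4}T .
\end{equation}
For a function $w(P,\theta)$ we write $S[w]=S(w(P,\theta),P)$, and similarly for $T$ and $G$. We set
\[
\mathcal H[w]=S[w]_{PP}+G[w]_{\theta\theta}+G[w].
\]
Where $w<1$ we have $S[w]=rw$ and $G[w]=w/r^3$. Thus, in the variable $z=re^{i\theta}$,
\begin{equation}\label{eq:harm}
\mathcal H[w]=r^{-1}\Delta_zw\qquad\text{where }w<1 .
\end{equation}

\begin{lemma}\label{lem:V}
Let $u$ be a simple ground state. There is a continuous function $V$ on $[0,P_*]\times\sphere$ such that:
\begin{enumerate}
\item $V\in C^2(\Ocal)$, and in $\Ocal$
\[
V_{PP}=-G[\hat u],\qquad V_{\theta\theta}+V=S[\hat u],\qquad x=(V_P-T[\hat u])\nu+V_{P\theta}\nu^\perp .
\]
In particular $\mathcal H[\hat u]=0$ in $\Ocal$.
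\item $V(\cdot,\theta)$ is concave and $C^1$ on $(0,P_*]$, and affine on $[0,P_b(\theta)]$.
\item $V(0,\cdot)=-h_{\mathcal C}$, while $V(P_*,\cdot)-\Sigma(P_*)$ and $V_P(P_*,\cdot)-\Sigma'(P_*)$ are linear functions of $\nu$.
\item For each $P\in(0,P_*)$, $V_{\theta\theta}+V\le S[\hat u]$ in the sense of distributions on $\sphere$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\Ocal$ define
\[
V(P,\theta)=\big(Px-\mathbf A(x)\big)\cdot\nu+S(u(x),P),\qquad x=x(P,\theta).
\]
At $x(P,\theta)$, the gradient of the right hand side with respect to $x$ is $(\nabla u\cdot\nu+q)\nabla u=0$. Hence
\[
V_P=x\cdot\nu+T[\hat u],\qquad V_\theta=(Px-\mathbf A(x))\cdot\nu^\perp .
\]
Differentiating once more, and using $\nu+\nabla u/q=0$ and $\nu^\perp\cdot\nabla u=0$, we get 1. The same formulas give the values at $P_*$.

Let $x_j\to y\in\partial\Omega$ with $\theta(x_j)\to\theta$. By (M), $\nu(\theta)\cdot e\le0$ for every $e$ pointing into $\Omega$ at $y$. So $\nu(\theta)$ is an outer normal at $y$. In view of \eqref{eq:C}, the definition $V=Ph_\Omega-h_{\mathcal C}$ for $P\le P_b(\theta)$ gives a continuous extension, and $V_P$ is continuous at $P_b(\theta)$ if $P_b(\theta)>0$. This proves 2 and 3. It also shows that $V_{PP}=-G[\hat u]$ in all of $(0,P_*)\times\sphere$.

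Near a point of $(0,P_*)\times\sphere$ outside $\Ocal$, the function $\hat u$ is continuous, nonnegative and, by \eqref{eq:harm}, harmonic where it is positive. So it is subharmonic there, and $\mathcal H[\hat u]\ge0$ in $(0,P_*)\times\sphere$. Let $R=V_{\theta\theta}+V-S[\hat u]$. Then $R_{PP}=-\mathcal H[\hat u]\le0$, and $R=0$ for $P$ near $P_*$. For a smooth $\varphi\ge0$, the function $P\mapsto\langle R(P,\cdot),\varphi\rangle$ is therefore concave and vanishes near $P_*$. Hence it is nonpositive, which is 4.
\end{proof}

\section{From convexity to strict log-concavity}\label{sec:core}

This section contains the main step of the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:core}
Let $u$ be a simple ground state such that $E$ is convex. Then $D^2\log u<0$ in $\overline E$, the derivatives on $\Gamma$ being taken from inside. In particular $\Gamma$ has positive curvature.
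\end{proposition}

We first construct the comparison functions. Let $k>0$ and $\omega=\sqrt{1+k^2}$. For $z=z_1+iz_2=re^{i\theta}$ with $z_1\ge0$, set
\begin{equation}\label{eq:U}
U_k(z)=
\begin{cases}
\dfrac{\sqrt{1+r^2}\,\cos\theta}{\sqrt{k^2+\cos^2\theta}}&\text{if }z_1\ge k,\\[3ex]
\dfrac{z_1}k+\dfrac1{4k\omega}\log\dfrac{(\omega+k-z_1)^2+z_2^2}{(\omega-k+z_1)^2+z_2^2}&\text{if }0\le z_1\le k .
\end{cases}
\end{equation}
The first line is the function $e^{-kx_1}\cos\omega x_2$, written in the hodograph variables.

\begin{lemma}\label{lem:U}
The function $U=U_k$ is $C^1$ and piecewise smooth, $0<U<\sqrt{1+r^2}$, and $U\ge1$ exactly when $z_1\ge k$. It solves $\mathcal H[U]=0$ in $\{z_1>0\}$. On $\{z_1=0\}$ it is a strictly decreasing function of $|z_2|$. Moreover
\begin{equation}\label{eq:Uin}
\frac{U}{\sqrt{1+2P-U^2}}=\frac{\cos\theta}k,\qquad U_P=\frac U{1+2P}\qquad\text{for }z_1\ge k .
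\end{equation}
\end{lemma}
\begin{proof}
The identities \eqref{eq:Uin} and the bounds $1\le U<\sqrt{1+r^2}$ for $z_1\ge k$ are immediate. On the line $z_1=k$ both expressions in \eqref{eq:U} equal $1$. There the second one has
\[
r\partial_rU=k\,\partial_{z_1}U=1-\frac1{\omega^2+z_2^2}=\frac{r^2}{1+r^2},
\]
which agrees with \eqref{eq:Uin}. So $U$ is $C^1$.

In the strip $0\le z_1\le k$ the function $U$ is positive, bounded and harmonic. On $\{z_1=0\}$ it decreases strictly with $|z_2|$, and $U(0)=\log(\omega+k)/(k\omega)<1$. Hence $U<1$ for $0\le z_1<k$, and there $\mathcal H[U]=0$ by \eqref{eq:harm}.

For $s\ge1$ we have $Q^2=1+2P-s^2$, and an integration gives
\[
G=\frac1{r^3(1+r^2)}+\frac{s}{(1+2P)Q},\qquad
S=\Sigma(P)-(1+2P)\int_{s/\sqrt{1+2P}}^1\sqrt{1-t^2}\,dt .
\]
For $z_1>k$ the ratio $U/\sqrt{1+2P}$ depends only on $\theta$. Hence $S[U]_{PP}=\Sigma''=-1/(r^3(1+r^2))$. By \eqref{eq:Uin} the second term of $G[U]$ is a function of $P$ times $\cos\theta$, so it is annihilated by $\partial_\theta^2+1$. Thus $\mathcal H[U]=0$ for $z_1>k$. Since $S[U]$ and $G[U]$ are $C^1$, the equation holds weakly across the line.
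\end{proof}

We regard $\hat u$ as a continuous function of $z$ in the disc $|z|\le r_*=\sqrt{2P_*}$, with $\hat u(0)=0$. Let $\Dcal=\{|z|\le r_*,\ z_1\ge0\}$.

\begin{lemma}\label{lem:two}
Under the assumptions of Proposition \ref{prop:core}, let $d=\hat u-U_k$. Then $\{d>0\}$ and $\{d<0\}$ are connected subsets of $\Dcal$.
\end{lemma}
\begin{proof}
In the convex ring $\Omega\setminus\overline E$, $u$ is the capacitary potential. Its level curves are convex by the theorem of Gabriel and Lewis \cite{Lew}. By \eqref{eq:uP}, $\min(\hat u,1)$ is then nondecreasing along every ray from the origin.

On the two rays $\theta=\pm\pi/2$, the function $U_k$ is strictly decreasing and less than $1$. So $d$ changes sign exactly once on each of them, from negative to positive. On $|z|=r_*$ we have $d>0$, by Lemma \ref{lem:U}. Hence $\{d>0\}\cap\partial\Dcal$ and $\{d<0\}\cap\partial\Dcal$ are two arcs, and the second contains the origin. It remains to show that every component $D$ of $\{d>0\}$ or of $\{d<0\}$ meets $\partial\Dcal$.

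Suppose that $D$ does not. Then $d=0$ on $\partial D$, and $\overline D$ misses $|z|=r_*$. It also misses $\{\hat u=0\}$: if $\hat u(z)=0$, then $d<0$ on the whole segment $[0,z]$. So $\overline D$ is a compact subset of $\Ocal$.

Let $\Theta=|S[\hat u]-S[U_k]|$, which is positive in $D$ and zero on $\partial D$. By \eqref{eq:Phi}, $|G[\hat u]-G[U_k]|=c\,\Theta$, where $c$ is positive and Lipschitz near $\overline D$. Thus
\[
\Theta_{PP}+(c\Theta)_{\theta\theta}+c\Theta=0\qquad\text{in }D .
\]
We test this equation with $\phi\min(\Theta/\delta,1)$, where $\phi=\sqrt P\cos\theta\ge0$. The terms in which the second factor is differentiated add up to
\[
\frac1\delta\int_{D\cap\{\Theta<\delta\}}\phi\,\big(\Theta_P^2+c\,\Theta_\theta^2+c_\theta\Theta\Theta_\theta\big)\ge-C\delta .
\]
Letting $\delta\to0$ and integrating by parts, we obtain
\[
0\le\int_D\Theta\,\phi_{PP}+c\,\Theta\,(\phi_{\theta\theta}+\phi)=\int_D\Theta\,\phi_{PP}<0,
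\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
In $\overline E$ the matrix $L=-\cof D^2u$ has trace $u$, and $\nabla P=L\nabla u$. By the Cayley--Hamilton theorem, $|\nabla P|^2=u\,\nabla u\cdot L\nabla u-q^2\det L$. Also $u^3\det D^2\log u=u\det L+\nabla u\cdot L\nabla u$. Since $1+2P=q^2+u^2$, \eqref{eq:uP} gives
\begin{equation}\label{eq:det}
\big((1+2P)\hat u_P-\hat u\big)|\nabla P|^2=q^2u^3\det D^2\log u\qquad\text{in }\overline E\setminus\{x_*\}.
\end{equation}
At $x_*$ the matrix $D^2\log u$ is negative definite, and $\overline E$ is connected. So it suffices to show that the determinant never vanishes. Suppose that it vanishes at $x(P_0,\theta_0)\in\overline E$.

Near $\theta_0$ consider the positive $C^1$ function $\hat u/\sqrt{1+2P_0-\hat u^2}$, with $P=P_0$ fixed. After a rotation of $\Omega$, there is $k>0$ such that this function and $\cos\theta/k$ have the same value and the same derivative at $\theta_0$. In particular $|\theta_0|<\pi/2$. By \eqref{eq:Uin} and \eqref{eq:det}, $d=\hat u-U_k$ vanishes with its gradient at $(P_0,\theta_0)$, an interior point of $\Dcal$.

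Both $\hat u$ and $U_k$ are $W^{2,\infty}$ solutions, near this point, of $\mathcal H[w]=0$, that is of
\[
Q^2w_{PP}+Q^{-2}w_{\theta\theta}+2w_P-f(w)\big(w_P^2-3Q^{-4}w_\theta^2\big)=0,\qquad Q=Q(w,P).
\]
To deal with the jump of $f$ we change variables once more. Since $\hat u_P>0$ at the point, we can solve $\hat u=s$ and $U_k=s$ for $P$, obtaining functions $\Pi_1(s,\theta)$ and $\Pi_2(s,\theta)$. They satisfy the same quasilinear elliptic equation. Its coefficients are smooth in $(\Pi,\nabla\Pi)$; in $s$, the principal ones are Lipschitz and the others are bounded. Therefore (HW) applies to $\Pi_2-\Pi_1$, whose sign is that of $d$ at $(\Pi_1(s,\theta),\theta)$.

By Lemma \ref{lem:two}, only the first alternative in (HW) is possible: $d\equiv0$ near $(P_0,\theta_0)$. Then \eqref{eq:Uin} and \eqref{eq:det} give $\det D^2\log u=0$ in an open subset of $E$. By analyticity this holds in all of $E$, which is false at $x_*$.

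Finally, on $\Gamma$ we have $\kappa q=-D^2\log u\,(\nu^\perp,\nu^\perp)>0$.
\end{proof}

\section{The flux measure determines the solution}\label{sec:flux}

The aim of this section is the following rigidity property.

\begin{proposition}\label{prop:flux}
Let $u_1,u_2$ be simple ground states of two convex domains. If $\mu_{u_1}=\mu_{u_2}$, then $u_2$ is a translate of $u_1$.
\end{proposition}

We will slide a rescaled copy of the potential $V$ of one solution over that of the other. The rescaling is governed by the exponent
\[
\gamma(P)=\frac{P\Sigma'(P)}{\Sigma(P)}=1-\frac1{1+r^2+r/\arctan r},
\]
which is strictly increasing and less than $1$.

\begin{lemma}\label{lem:scale}
Let $0<P<\bar P$, $0<S<\Sigma(P)$, $0<\tau\le1$ and $\beta(\tau)=\Sigma(\tau\bar P)/\Sigma(\bar P)$. Then $\beta S<\Sigma(\tau P)$ and
\[
\Phi(\beta S,\tau P)\le\beta\tau^{-2}\,\Phi(S,P).
\]
\end{lemma}
\begin{proof}
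We have $\tau\beta'/\beta=\gamma(\tau\bar P)\ge\gamma(\tau P)$. So $\beta/\Sigma(\tau P)$ is nondecreasing in $\tau$, and the first claim follows. For the second, we show that $\tau^2\beta^{-1}\Phi(\beta S,\tau P)$ is nondecreasing in $\tau$. It is enough to check that $(2-g)\Phi+gS\Phi_S+P\Phi_P\ge0$ whenever $\gamma(P)\le g\le1$. By \eqref{eq:Phi}, this means
\[
\Xi(s):=gS-PT+Q^4\big((2-g)G-3PH\big)\ge0\qquad\text{for }0\le s<\sqrt{1+2P}.
\]
For $s\le1$ we have $Q^2=2P$ and $\Xi=0$. As $s\to\sqrt{1+2P}$, $\Xi$ tends to $g\Sigma-P\Sigma'\ge0$. For $s>1$ we compute
\[
\frac{\Xi'}{2sQ^2}=\frac{1-s^2}{sQ^3}-2(2-g)G+6PH,\qquad
\left(\frac{\Xi'}{2sQ^2}\right)'=\frac{2g-2-s^{-2}}{Q^3}<0 .
\]
Thus $\Xi'$ changes sign at most once, from positive to negative, and $\Xi\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Let $V_i$, $\Ocal_i$ and $S_i=S[\hat u_i]$ be associated with $u_i$, and let $P_i$ be the corresponding value of $P_*$. We may assume $P_1\le P_2$, and that both solutions have the same set $\mathcal C$. For $0<\tau\le\tau_*=P_1/P_2$ let $\beta=\Sigma(\tau P_2)/\Sigma(P_2)$ and
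\[
W_\tau(P,\theta)=\beta V_2(P/\tau,\theta)-V_1(P,\theta)-(a_0+a_1P)\cdot\nu,\qquad0\le P\le\tau P_2 .
\]
The vectors $a_0,a_1$ are chosen so that $W_\tau$ is orthogonal to $\cos\theta$ and $\sin\theta$ at $P=0$ and at $P=\tau P_2$. They depend continuously on $\tau$.

Recall that the Steiner point of a convex domain is an interior point \cite{Sch}. So removing the first Fourier modes from its support function leaves a positive function. Let $\tau<\tau_*$. Up to a linear function of $\nu$, we have $W_\tau(0,\cdot)=(1-\beta)h_{\mathcal C}$ and $W_\tau(\tau P_2,\cdot)=\Sigma(\tau P_2)-V_1(\tau P_2,\cdot)$. The latter is the support function of a convex domain, by Lemma \ref{lem:V}(4) and because $S_1<\Sigma$. Hence $W_\tau>0$ at both ends. Moreover $\beta\to0$ as $\tau\to0$, so that $W_\tau$ converges uniformly to the positive normalization of $h_{\mathcal C}$.

We claim that $W_\tau>0$ for all $\tau<\tau_*$. If not, for some such $\tau$ we have $W_\tau\ge0$, with a zero $(P_0,\theta_0)$ and $0<P_0<\tau P_2$. Choose it with $P_0$ minimal.

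If $(P_0,\theta_0)\notin\Ocal_1$, then $V_1(\cdot,\theta_0)$ is affine on $[0,P_0]$. So $W_\tau(\cdot,\theta_0)$ is concave there, and it vanishes at $P_0$ with its derivative. This contradicts $W_\tau(0,\theta_0)>0$.

If $(P_0,\theta_0)\in\Ocal_1$, then $\beta V_2(P_0/\tau,\cdot)$ is touched from below at $\theta_0$ by a $C^2$ function $\varphi$ with $\varphi''+\varphi=S_1>0$. By Lemma \ref{lem:V}(4), $S_2(P_0/\tau,\theta_0)>0$; that is, $(P_0/\tau,\theta_0)\in\Ocal_2$. Near the point, with $S_2$ evaluated at $(P/\tau,\theta)$, Lemma \ref{lem:scale} gives
\[
(W_\tau)_{PP}=\Phi(S_1,P)-\beta\tau^{-2}\Phi(S_2,P/\tau)\le\Phi(S_1,P)-\Phi(\beta S_2,P)=-c\,\big((W_\tau)_{\theta\theta}+W_\tau\big),
\]
where $c>0$ is continuous. By the strong maximum principle $W_\tau\equiv0$ near $(P_0,\theta_0)$, against the minimality of $P_0$. The claim is proved.

In the limit we get $W_{\tau_*}\ge0$. By Lemma \ref{lem:V}(3), $W_{\tau_*}(P_1,\cdot)=0$, so $\partial_PW_{\tau_*}(P_1,\cdot)\le0$. The mean of this derivative over $\sphere$ is
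\[
\frac\beta{\tau_*}\Sigma'(P_2)-\Sigma'(P_1)=\frac{\Sigma(P_1)}{P_1}\big(\gamma(P_2)-\gamma(P_1)\big).
\]
Hence $P_1=P_2$ and $W_1\ge0$. Exchanging the two solutions we find $W_1\equiv0$, that is $V_2-V_1=(a_0+a_1P)\cdot\nu$. Then $G[\hat u_1]=G[\hat u_2]$, so $\hat u_1=\hat u_2$. By Lemma \ref{lem:V}(1), the two maps $x(P,\theta)$ differ by the constant $a_1$.
\end{proof}

\section{A dual problem of Minkowski type}\label{sec:dual}

In this section we show that ground states are simple and unique, and we prove Theorem \ref{thm:BM}. For a centered measure $\mu$ we consider, on convex domains, the translation invariant functional
\[
\Fcal_\mu(K)=\area(K)+\mu(h_K).
\]

\begin{lemma}\label{lem:min}
Let $K$ minimize $\Fcal_\mu$. Then $\lambda_1(K)<1$, and every ground state $u$ of $K$ is simple and satisfies $\mu_u=\mu$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\lambda_1(K)<1$.} Since $\area(K)$ is finite, $\lambda_1(K)\le1$. If equality holds, then $\area(K)=|K|$. Remove from $K$ the set of measure $\delta$ where the first eigenfunction is smallest. The remaining set $E'$ has $\lambda^1(E',K)=1+o(\delta)$. A dilation by a factor $1+o(\delta)$ then lowers $\Fcal_\mu$ by at least $\delta-o(\delta)$, which is impossible.

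\emph{Step 2: $\mu_u=\mu$.} Let $\mathbf X$ be a smooth vector field, $w_t=u\circ(I+t\mathbf X)^{-1}$, and let $K_t$ be the convex hull of $(I+t\mathbf X)(K)$. Changing variables and using \eqref{eq:rellich},
\[
N(w_t)=O(t),\qquad J(w_t)=J(u)-t\int_{\partial K}q^2\,\mathbf X\cdot\nu_K\,ds+o(t).
\]
Let $K^\nu$ be the face of $\overline K$ with outer normal $\nu$. The right derivative of $h_{K_t}(\nu)$ at $t=0$ is $\max_{K^\nu}\mathbf X\cdot\nu$. By Lemma \ref{lem:test} and minimality,
\[
\int_{\sphere}\max_{K^\nu}\mathbf X\cdot\nu\,d\mu(\nu)\ge\int_{\partial K}q^2\,\mathbf X\cdot\nu_K\,ds ,
\]
and this extends to continuous fields. Assume $0\in K$ and take $\varphi\in C(\sphere)$. The function $\psi(y)=\min\{\varphi(\nu)/h_K(\nu):y\in K^\nu\}$ is bounded and lower semicontinuous on $\partial K$. So it is an increasing limit of continuous functions $\psi_j$. Choosing $\mathbf X(y)=\psi_j(y)y$ and letting $j\to\infty$, we get $\mu(\varphi)\ge\mu_u(\varphi)$. The same holds for $-\varphi$.

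\emph{Step 3: a second order condition.} Fix a unit vector $e$, let $\xi=\partial_eu\in H^1(K)$, and define
\[
\Bcal(\phi,\psi)=\int_K\nabla\phi\cdot\nabla\psi-\int_E\phi\psi-\int_\Gamma\frac{\phi\psi}q\,ds .
\]
Differentiating \eqref{eq:pde} gives $\Bcal(\xi,\psi)=0$ for all $\psi\in H^1_0(K)$.

For small $\tau>0$ let $v_+$ and $v_-$ be the maximum and the minimum of $u$ and $u(\cdot+\tau e)$. They vanish outside $K_+=\operatorname{conv}(K\cup(K-\tau e))$ and $K_-=K\cap(K-\tau e)$, respectively. Since $\mu$ is centered,
\begin{equation}\label{eq:pm}
J(v_+)+J(v_-)=2J(u),\quad N(v_+)+N(v_-)=0,\quad\mu(h_{K_+})+\mu(h_{K_-})\le2\mu(h_K).
\end{equation}
The function $q^2-u^2\chi_E$, extended by zero, has bounded variation in $\R^2$. Hence $N(v_+)=O(\tau)$, and we fix a sequence $\tau\to0$ along which $N(v_+)/\tau\to n_0$.

The quotients $(v_+-u)/\tau$ and $(v_--u)/\tau$ converge to $\xi^+$ and $\xi-\xi^+$, locally uniformly and weakly in $H^1_\loc(K)$. If $\phi_\tau\to\phi$ uniformly near $\Gamma$, and $g,\phi$ are continuous, Lemma \ref{lem:nondeg} shows that
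\[
\int_{\{u+\tau\phi_\tau>1\}}g=\int_Eg+\tau\int_\Gamma\frac{g\phi}q\,ds+o(\tau).
\]
For $\psi\in C^\infty_c(K)$ this yields
\begin{align*}
J(v_\pm\pm\tau\psi)&=J(v_\pm)+\tau^2\big(2\Bcal(\xi^+,\psi)+\Bcal(\psi,\psi)\big)+o(\tau^2),\\
N(v_\pm\pm\tau\psi)&=\pm\tau\Big(n_0-\int_\Gamma\frac\psi q\,ds\Big)+o(\tau).
\end{align*}
Apply Lemma \ref{lem:test} to $v_\pm\pm\tau\psi$, add the two inequalities, and use \eqref{eq:pm} and the minimality of $K$. We obtain
\begin{equation}\label{eq:second}
2\Bcal(\xi^+,\psi)+\Bcal(\psi,\psi)\ge0\qquad\text{whenever }\int_\Gamma\frac\psi q\,ds=n_0 .
\end{equation}
By density this holds for $\psi\in H^1_0(K)$.

\emph{Step 4: $u$ is simple.} The points of $\partial K$ at which $e$ points into $K$ form an open arc. By (M), one component of $\{\xi>0\}$ contains a one-sided neighborhood of this arc. Suppose that $D$ is another component. On the rest of $\partial K$ the trace of $\xi=-q\,\nu_K\cdot e$ is nonpositive almost everywhere. Hence $\zeta=\xi\chi_D\in H^1_0(K)$, and
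\[
\Bcal(\zeta,\zeta)=\Bcal(\xi^+,\zeta)=\Bcal(\xi,\zeta)=0 .
\]
The set $D$ meets $\Gamma$: otherwise $\int|\nabla\zeta|^2=\int_E\zeta^2$, and $\zeta$ would be a multiple of $u$. So some multiple $\psi$ of $\zeta$ satisfies the constraint in \eqref{eq:second}, and it gives equality there. Then $\Bcal(\xi^++\psi,\phi)=0$ for every $\phi\in H^1_0(K)$ vanishing on $\Gamma$.

In particular $\xi^++\psi$ is harmonic in the connected set $\{u<1\}$. It equals $\xi$ near the arc above, hence in all of $\{u<1\}$. But near the arc where $-e$ points into $K$ we have $\xi<0=\xi^++\psi$, a contradiction.
\end{proof}

By Lemma \ref{lem:min} and Proposition \ref{prop:flux}, $\Fcal_\mu$ has at most one minimizer up to translations. This allows us to show that every domain is a minimizer for some $\mu$.

\begin{proposition}\label{prop:dual}
Let $\Omega$ be a convex domain with $\lambda_1(\Omega)<1$. Then $\Omega$ minimizes $\Fcal_\mu$ for some centered measure $\mu$. Consequently $\Omega$ has exactly one ground state, and this is simple.
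\end{proposition}
\begin{proof}
For $0<\eta\le1$ let $\mathcal M_\eta$ be the set of centered measures $\mu\ge\eta\,d\theta$. If $\mu\in\mathcal M_\eta$, then $\mu(h_K)$ is at least $\eta$ times the perimeter of $K$. If $\area(K)$ is finite, the inradius of $K$ is bounded below.

Moreover $\area$ is lower semicontinuous under Hausdorff convergence $K_j\to K$. Indeed, passing to weak limits in the eigenfunctions and in the characteristic functions, we find $0\ne v\in H^1_0(K)$ and $0\le\rho\le1$ with $\int|\nabla v|^2\le\int\rho v^2$ and $\int\rho\le\liminf\area(K_j)$. We can then replace $\rho$ by the characteristic function of a set of measure $\int\rho$ on which $v$ is largest.

By Blaschke's selection theorem, $\Fcal_\mu$ has a minimizer $K_\mu$ for each $\mu\in\mathcal M_\eta$. It is unique up to translations, and therefore, suitably translated, it depends continuously on $\mu\in\mathcal M_\eta$.

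Assume $0\in\Omega$, and let $g(\mu)=\inf\Fcal_\mu-\mu(h_\Omega)$. This function is weakly-$*$ upper semicontinuous. For a small fixed $\delta>0$ we have
\[
g(\mu)\le\area((1-\delta)\Omega)-\delta\mu(h_\Omega),\qquad g(\eta\,d\theta)\ge-\int h_\Omega\,d\theta .
\]
So $g$ has a maximum point $\mu_\eta$ on $\mathcal M_\eta$, with mass bounded independently of $\eta$. Let $K=K_{\mu_\eta}$. For $\mu'\in\mathcal M_\eta$ and $\mu^t=\mu_\eta+t(\mu'-\mu_\eta)$,
\[
0\ge g(\mu^t)-g(\mu_\eta)\ge t\,(\mu'-\mu_\eta)(h_{K_{\mu^t}}-h_\Omega).
\]
Letting $t\to0$, we obtain
\begin{equation}\label{eq:vi}
(\mu'-\mu_\eta)(h_K-h_\Omega)\le0\qquad\text{for every }\mu'\in\mathcal M_\eta .
\end{equation}

In particular $\sigma(h_K-h_\Omega)\le0$ for every centered $\sigma$. Translate $K$ so that $\max(h_K-h_\Omega)$ is as small as possible. The origin then lies in the convex hull of the directions where the maximum is attained, so these directions carry a centered probability measure. Hence $h_K\le h_\Omega$, and $\area(\Omega)\le\area(K)$.

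Next, \eqref{eq:vi} with $\mu'=\eta\,d\theta$ gives $\mu_\eta(h_\Omega-h_K)\le\eta\int h_\Omega\,d\theta$. Therefore
\[
\Fcal_{\mu_\eta}(\Omega)\le\inf\Fcal_{\mu_\eta}+\eta\int h_\Omega\,d\theta .
\]
Any weak-$*$ limit $\mu$ of $\mu_\eta$, as $\eta\to0$, has the required property.

By Lemma \ref{lem:min}, all ground states of $\Omega$ are simple and have flux measure $\mu$. By Proposition \ref{prop:flux} they are translates of each other, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
The domain $\Omega=(1-t)\Omega_0+t\Omega_1$ satisfies $\lambda_1(\Omega)<1$, because $\lambda_1$ is convex under Minkowski addition \cite{BL}. Let $\mu$ be given by Proposition \ref{prop:dual}. Then
\[
\Fcal_\mu(\Omega)\le(1-t)\Fcal_\mu(\Omega_0)+t\Fcal_\mu(\Omega_1),
\]
and the terms containing $\mu$ cancel. In case of equality both $\Omega_0$ and $\Omega_1$ minimize $\Fcal_\mu$, so they are translates.
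\end{proof}

\section{Continuation from the disc}\label{sec:cont}

We return to the original variables. By Proposition \ref{prop:dual}, for $\um=0$ the optimal set is unique. By Lemma \ref{lem:diffeo}, its boundary is a single closed curve. We first show that this curve depends continuously on all the data.

\begin{lemma}\label{lem:stab}
Let $\Omega_j,\Omega$ be convex domains with $\Omega_j\to\Omega$ in the Hausdorff sense. Let $\eps_j\to\eps\in(0,|\Omega|)$ and $\um_j\to0$. Let $E_j$ be any optimal set for $(\Omega_j,\eps_j,\um_j)$, and let $E$ be the optimal set for $(\Omega,\eps,0)$. Then, for $j$ large, $\partial E_j$ is a single closed curve, and $\partial E_j\to\partial E$ in $C^2$.
\end{lemma}
\begin{proof}
Write $E_j=\{u_j>t_j\}$ and $E=\{u>t\}$, with $\|\nabla u_j\|_2=\|\nabla u\|_2=1$, and let $\lambda_j$ be the optimal eigenvalues. Testing with slightly contracted copies of $u$ and $E$, we get $\limsup\lambda_j\le\lambda_\eps(\Omega)$. By elliptic estimates and the convexity of $\Omega_j$, a subsequence of $u_j$ converges uniformly, and in $C^{1,\alpha}_\loc(\Omega)$, to some $v\in H^1_0(\Omega)$. We may also assume that $\chi_{E_j}$ converges weakly-$*$ to some $\rho$, with $0\le\rho\le1$ and $\int\rho=\eps$. Then
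\[
\int|\nabla v|^2\le1\le\lambda_\eps(\Omega)\int\rho v^2 .
\]
Replacing $\rho$ by the characteristic function of a set of measure $\eps$ on which $v$ is largest, we see that $v$ is a normalized optimal eigenfunction. So $v=u$ by uniqueness. Since $|E_j|\to\eps$, also $t_j\to t$.

As $\nabla u\ne0$ on $\partial E$, for $j$ large $\partial E_j$ is a single curve, $C^1$-close to $\partial E$. Each $u_j$ is a $W^{2,p}_\loc$ solution of an equation $-\Delta u_j=f_j(u_j)$ with $f_j$ locally bounded. Thus \eqref{eq:Ptheta} holds almost everywhere, and the angle $\theta_j$ of $-\nabla u_j$ solves $\diverg(|\nabla u_j|^2\nabla\theta_j)=0$ near $\partial E$. The coefficients are bounded below and uniformly H\"older continuous. By \cite[Theorem 8.32]{GT}, $\theta_j\to\theta$ in $C^1$ near $\partial E$. Hence the curvatures $\nabla\theta_j\cdot\nu^\perp(\theta_j)$ converge uniformly.
\end{proof}

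\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $B$ be a disc. For $0\le\tau\le1$ let $E^\tau$ be the optimal set in $\Omega_\tau=(1-\tau)B+\tau\Omega$ with area $\eps|\Omega_\tau|/|\Omega|$. Let $I$ be the set of those $\tau$ for which $E^\tau$ is convex.

By uniqueness $E^0$ is rotation invariant, so it is a disc and $0\in I$. By Lemma \ref{lem:stab}, $I$ is closed. If $\tau\in I$, then $\partial E^\tau$ has positive curvature by Propositions \ref{prop:dual} and \ref{prop:core}. So $I$ is also open, again by Lemma \ref{lem:stab}. Hence $I=[0,1]$, and $E_\eps=E^1$ is convex.

Properties 1 and 2 now follow from Proposition \ref{prop:core} and the analyticity of the free boundary. The superlevel sets contained in $E_\eps$ are convex by property 2. The others are convex by \cite{Lew}, because $u_\eps$ is harmonic in the convex ring $\Omega\setminus\overline{E_\eps}$.
\end{proof}

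\begin{proof}[Proof of Theorem \ref{thm:near}]
Suppose that the statement fails for some $\delta$. Then there are data $(\Omega_j,\eps_j,\um_j)$ satisfying the assumptions, with $\um_j\to0$, and optimal sets $E_j$ which violate the conclusion. After dilations and translations, and along a subsequence, $\Omega_j$ converges to a convex domain $\Omega$ and $\eps_j\to\eps\in(0,|\Omega|)$. By Theorem \ref{thm:main} and Lemma \ref{lem:stab}, for $j$ large $\partial E_j$ is a simple closed curve with positive curvature. This is a contradiction.
\end{proof}

\end{document}
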